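# Nonsparse learning with arbitrary latent confounders: finite-sample control of false discoveries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods that adjust a high-dimensional regression for latent variables assume that these variables are strong or widespread enough to be estimated. We show that false discoveries can be controlled without this assumption, and that nonsparsity is what makes it possible. Let the design be a matrix of rank at most $K$ plus independent components of unknown variances. The latent variables, their loadings and the response mechanism are arbitrary. We prove a finite-sample bound on the number of false discoveries that holds for all sets of predictors at once. Up to sampling corrections it equals $K+1+(\lambda-1)/r^2$, where $\lambda$ is the largest eigenvalue of the correlation matrix of the set and $r$ is its weakest correlation with the response. A polynomial-time procedure based on the bound always controls the false discovery proportion. Under an identifiability condition, it makes nearly $s$ true discoveries when there are $s\gg K\log n$ effects of size $b\gg\{\log(ep/s)/n\}^{1/2}+(ns)^{-1/4}$. One extra logarithmic factor is needed if competing predictors far outnumber the effects. Both terms are shown to be necessary. By contrast, no valid test of a single coefficient has any power.

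## 1. Introduction

Regressions with more predictors than observations are now routine in genetics, economics and imaging. Their theory was built on sparsity of the coefficient vector, which leads to penalized selection (Tibshirani, 1996; Fan and Li, 2001) and to confidence intervals (Zhang and Zhang, 2014). Knockoffs added control of the false discovery rate (Barber and Candès, 2015; Candès et al., 2018). These methods take all relevant variables to be observed.

Real data depart from this picture in two ways. Effects may be spread over a great many predictors (Boyle et al., 2017), and unobserved variables may act on both the predictors and the response. Zheng, Lv and Lin (2017) connected the two issues through the model
$$
y=X\beta+F\gamma+\varepsilon, \tag{1}
$$
where the latent matrix $F$ is estimated by principal components. They proved selection consistency when $\beta$ is sparse and $F$ is estimated very accurately. They left hypothesis testing and false discovery control open, and named the error in the estimated latent variables as the obstacle.

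Later work obtained estimators and asymptotic tests under dense confounding, meaning that every latent variable has a large total loading spread over the predictors. See Ćevid et al. (2020), Guo et al. (2022), Ouyang et al. (2023), Wang and Shah (2025), and, for the false discovery rate, Sun et al. (2024). The data cannot confirm that all confounders are of this kind. A latent variable with small loadings can be invisible in the spectrum and still create highly significant associations. Local population structure is a known source of confounding that survives the usual adjustments (Mathieson and McVean, 2012). We therefore ask (i) whether false discoveries can be controlled with no assumption on the strength or loadings of the latent variables, (ii) whether this can be done with high power in polynomial time, and (iii) what the protection costs.

Our starting point is that a few latent variables cannot make many predictors correlated with the response without making them correlated with each other. One association can always be explained by confounding. A long list of mutually uncorrelated predictors cannot. It is thus possible to bound the number of spurious associations without estimating the variables that cause them.

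The paper answers the three questions in turn. First, we give a simultaneous finite-sample bound on the number of false discoveries. It assumes neither sparsity nor a linear response, and about the latent variables it uses only an upper bound on their number. To our knowledge this is the first such guarantee. Second, we give a polynomial-time procedure that removes spurious associations and keeps the true ones, even when the confounders are too weak to be estimated. Third, we show that the price of protection is a term $(ns)^{-1/4}$ in the required effect size. This price falls as the number $s$ of effects grows.

Section 2 describes the model and the procedure. Section 3 states the results, and Section 4 discusses what remains open. Proofs are given in the Supplementary Material.

## 2. Certified selection with latent variables

### 2.1. Model setting

We observe a response $y\in\mathbb R^n$, an $n\times p$ design $X=(x_1,\dots,x_p)$, and possibly an $n\times q$ matrix $W$ of covariates that carry information on the latent variables. The design has the form
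$$
X=M+E,\qquad M=F\Lambda^T, \tag{2}
$$
where the unobserved matrix $F$ has at most $K$ columns and $E=(e_1,\dots,e_p)$ holds the idiosyncratic components. The number $K$ is only an upper bound.

The leading example is the following. The columns of $E$ are independent of each other and of $(F,W,\varepsilon)$, and
$$
y=g(X_{S_0},F,W,\varepsilon)
$$
for an arbitrary function $g$ and an arbitrary set $S_0$. The *null set* is then $H=S_0^c$. In model (1) it is $\{j:\beta_j=0\}$. The false discovery proportion of a selected set $\widehat S$ is
$$
\mathrm{FDP}=|\widehat S\cap H|/\max(|\widehat S|,1).
$$
If there is no separate matrix $W$, the predictors can be split into two halves, each serving as $W$ for the other.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, and $M_j$ is the $j$th column of $M$. A set used as a subscript selects columns, or a principal submatrix of a symmetric matrix.

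### 2.2. Selection procedure

Let $\widehat F$ be any matrix computed from $W$, of rank $d\le n-2$. The default choice is the $K$ leading eigenvectors of $WW^T$, that is, the principal component scores. Let $P$ be the projection onto its column space, with $P=0$ if no adjustment is made. A tilde denotes multiplication by $I-P$, and we assume that $\tilde y$ and all $\tilde x_j$ are nonzero. Define the adjusted correlations
$$
r_j=\frac{\tilde x_j^T\tilde y}{\|\tilde x_j\|\|\tilde y\|},\qquad R_{jl}=\frac{\tilde x_j^T\tilde x_l}{\|\tilde x_j\|\|\tilde x_l\|}.
$$

Fix $\alpha\in(0,1)$ and put $\nu=n-d-1$. Sampling error enters through
$$
\phi(x)=\big(1-2\sqrt{x/\nu}\big)_+^{-2},\qquad \phi_0=\phi\{\log(4p/\alpha)\}.
$$
For a nonempty set $T$ of predictors, let $\lambda_T$ be the largest eigenvalue of $R_T$, and set
$$
t_T=\phi_0^{-1}\min_{j\in T}r_j^2,\qquad m_T=\#\{j:r_j^2\ge t_T\},\qquad z_T=\log\Big\{\frac{8m_T^3}{\alpha}\binom{m_T}{|T|}\Big\}.
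$$
The *certificate* of $T$ is
$$
B(T)=K+1+\frac{\phi(z_T)\lambda_T-1}{t_T}, \tag{3}
$$
with $B(T)=\infty$ if $t_T=0$ or $\phi(z_T)=\infty$. It will bound the number of nulls in $T$.

For a target level $\delta\in(0,1)$, the procedure has three steps.

1. For each $i=1,\dots,p$, start from the set $T$ of the $i$ predictors with the largest $|r_j|$.
2. Take a unit eigenvector $v$ of $R_T-I$ whose eigenvalue is largest in absolute value. Delete one element of $T$, choosing $j$ with probability $v_j^2$. Repeat until $T$ is empty.
3. Among all nonempty sets visited that satisfy $B(T)\le\delta|T|$, let $\widehat S$ maximize $|T|-B(T)$. If there is none, let $\widehat S=\emptyset$.

This requires at most $p^2$ eigendecompositions. It uses only the summary statistics $(r,R)$ and does not split the sample.

### 2.3. Comparisons with existing methods

The methods cited in Section 1 are valid when their adjustment succeeds. Here the adjustment affects only power. In exchange, those methods allow unknown correlation among the idiosyncratic components and give statements about individual coefficients. Section 3 shows that neither is possible in general once the confounders are unrestricted. Zhu (2019) proved related negative results for inference in factor models with an unknown number of weak factors.

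Model-X knockoffs (Candès et al., 2018), including the factor version of Fan et al. (2020), test whether $x_j$ is independent of $y$ given the other observed predictors. A predictor that only carries information on $F$ is a true discovery for them and a false one for us.

Wang and Blei (2019) proposed using many causes to remove confounding, and D'Amour (2019) showed that the effects are generally not identified. Miao et al. (2023) restored identification through further assumptions. Closest in spirit to our work, Zheng, D'Amour and Franks (2021) bound the confounding bias in terms of a fitted factor model. The bound (3) also covers factors that cannot be fitted, and it accounts for selection and sampling error.

Several ingredients have earlier sources. Rank and semidefinite constraints implied by latent variables appear in Shapiro (1982) and Kela et al. (2020). Yengo et al. (2018) used correlation among unlinked trait-associated variants to detect assortative mating. Simultaneous bounds on false discoveries are due to Genovese and Wasserman (2006) and Goeman and Solari (2011). Step 2 adapts the spectral filter of Diakonikolas et al. (2019). The second-moment calculation in our lower bound follows work on undetectable spikes (Cai and Ma, 2013; Onatski et al., 2013).

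## 3. Theoretical properties

### 3.1. Technical conditions

Either of the first two conditions suffices for error control. The last two are used only for power. We write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm.

**Condition 1.** The rank of $M_H$ is at most $K$. Given $(M_H,W,y)$, the rows of $E_H$ are independent $N(0,\Psi)$ vectors, where $\Psi$ has positive diagonal.

**Condition 2.** The rank of $M_H$ is at most $K$. Given $(M_H,W,y)$, the entries of $E_H$ are independent and centered, and $\|e_{ij}\|_{\psi_2}^2\le\kappa\sigma_j^2$, where $\sigma_j^2=n^{-1}\sum_i\mathrm{var}(e_{ij})>0$. Moreover $d+1\le n/(2\kappa)$.

**Condition 3.** The ranks of $M$ and $P$ are at most $K$. The entries of $E$ are independent $N(0,1)$ variables, independent of $(M,W)$. The pairs formed by the $i$th row of $E$ and $y_i$ are i.i.d., with $\mathbb Ey_i^2=1$ and $\|y_i\|_{\psi_2}\le\kappa$.

Under Condition 3, the *effect* of predictor $j$ is $\theta_j=\mathbb E(e_{ij}y_i)$.

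**Condition 4.** There are a set $S$ of $s$ predictors with $|\theta_j|\ge b$, and numbers $\omega\ge0$ and $m\in[s,p]$, such that with probability at least $1-\alpha'$,
$$
\|\tilde M_S\|^2\le n\omega,\qquad \#\big\{j:\max(|\theta_j|,\,n^{-1/2}\|\tilde M_j\|)\ge b/16\big\}\le m .
$$

Conditions 1 and 2 say nothing about the nonnull predictors or the distribution of $(F,W,y)$. Condition 2 covers binomial genotypes whose allele frequencies depend linearly on latent ancestry and stay away from 0 and 1.

The unit variances in Condition 3 are a normalization, because the procedure is scale invariant. In model (1) with $\varepsilon$ independent of $E$, we have $\theta_j=\beta_j$. In Condition 4, $\omega$ measures the latent variation left in the predictors of $S$ after adjustment, and $m$ counts the predictors that could compete with them. One may always take $m=p$. The effects and loadings outside $S$ are then unrestricted.

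### 3.2. Main results

The first theorem gives error control. For $N\subset H$, let $\psi_N$ be the smallest eigenvalue of the correlation matrix of $\Psi_N$, with $\psi_\emptyset=1$.

**Theorem 1 (Simultaneous bound).**

(a) Under Condition 1, with probability at least $1-\alpha$,
$$
|T\cap H|\le B(T)+\frac{1-\psi_{T\cap H}}{t_T}\qquad\text{for all $T$ with } B(T)<\infty .
$$
In particular, if $\Psi$ is diagonal, then for all $n$ and $p$ the procedure satisfies $\mathbb P(\mathrm{FDP}>\delta)\le\alpha$ and $\mathbb E(\mathrm{FDP})\le\delta+\alpha$.

(b) Under Condition 2, with probability at least $1-\alpha$,
$$
|T\cap H|\le K+1+\frac{\phi_T(\phi_T\lambda_T-1)}{\min_{j\in T}r_j^2}\qquad\text{for all nonempty }T,
$$
where $\phi_T=\phi[C_0\kappa^2\{|T|\log(ep/|T|)+\log(1/\alpha)\}]$ and $C_0$ is an absolute constant.

Since the bound is simultaneous, it can be applied to the output of any method run on the same data. Chance correlations with $y$ among selected nulls act like one more latent variable, which explains the term $+1$.

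Part (a) also covers two kinds of correlated predictors. Suppose first that the idiosyncratic components are independent across known blocks, and let $H$ be the union of the blocks that do not affect $y$. The last term then vanishes for every $T$ with at most one predictor per block. Suppose instead that the Gaussian rows of $E$ have a known covariance $\Sigma$. Then Condition 1 holds for the design $X\Sigma^{-1}$ with $H=S_0^c$ and $\Psi=(\Sigma^{-1})_H$, because $(E\Sigma^{-1})_H$ is independent of $E_{S_0}$.

When no coefficient is exactly zero, the same certificate bounds the number of selected predictors with small effects.

**Proposition 1.** In (1) and (2), let $E$ have independent $N(0,\sigma_j^2)$ entries and let $\varepsilon\sim N(0,\sigma^2I)$, with all variances positive. Suppose that $E$, $\varepsilon$ and $(F,W)$ are independent. Put
$$
c_j=\sigma_j\beta_j\Big/\Big(\sigma^2+\sum_l\sigma_l^2\beta_l^2\Big)^{1/2}.
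$$
For each $\tau\ge0$, with probability at least $1-\alpha$, every $T$ with $t_T>\tau^2$ satisfies
$$
\#\{j\in T:|c_j|\le\tau\}\le\frac{B(T)+1}{1-\tau^2/t_T}.
$$

Here $c_j$ is the correlation of predictor $j$ with the response given the true latent variables. The proof shows that, with one more latent variable and a nondiagonal $\Psi$, the set of *all* predictors satisfies Condition 1. Some knowledge of $\Psi$ is therefore indispensable.

We next turn to power.

**Theorem 2 (Power).** Assume Conditions 1, 3 and 4, and let $L=\log(em/s)$. For every $\epsilon\in(0,\delta]$ there is a constant $C=C(\epsilon,\kappa)$ such that, if
$$
s\ge C\{(K+1)\log n+\log(1/\alpha)\},\qquad
b^2\ge C\Big\{\frac{\log(ep/s)}{n}+\frac{L}{\sqrt{ns}}+\frac{L\omega}{s}\Big\}, \tag{4}
$$
then with probability at least $1-\alpha-\alpha'-\epsilon$,
$$
\mathrm{FDP}\le\delta\qquad\text{and}\qquad|\widehat S\setminus H|\ge(1-\epsilon)s .
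$$

The procedure does not use $s$, $b$, $m$ or $\omega$. The spurious associations may be much larger and much more numerous than the true ones. The next result bounds $\omega$ with no lower bound on the strength of the factors.

**Proposition 2.** Let $W=F\Gamma^T+E'$, where the rows of $E'$ are i.i.d. centered Gaussian vectors with covariance at most $I$. Let $\widehat F$ consist of the $K$ leading eigenvectors of $WW^T$.

(a) If $\Lambda_S^T\Lambda_S\preceq\mu\Gamma^T\Gamma$, where $\Lambda_S$ consists of the rows of $\Lambda$ in $S$, then with probability at least $1-4e^{-n}$,
$$
n^{-1}\|\tilde M_S\|^2\le C_0\,\mu\,(1+\sqrt{q/n}).
$$

(b) Suppose that the loadings are drawn at random before the data, and that each row of $\Lambda_S$ is exchangeable with the rows of $\Gamma$. If $q\ge2K/\epsilon^2$, then with probability at least $1-\epsilon$, some subset of $S$ of size at least $(1-\epsilon)s$ satisfies the hypothesis of (a) with $\mu=2Ks/(\epsilon^2q)$.

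In case (b), if $q\ge\max(n,K^2s)$, then $\omega=O(\sqrt{s/n})$ on that subset. The last term in (4) is then absorbed by the middle one, whatever the distribution of the loadings.

For the lower bounds, let $\mathcal P_K$ be the class of models with i.i.d. rows
$$
x=\Lambda f+e,\qquad w=\Gamma f+e',\qquad y=\beta^Tx+\gamma^Tf+\varepsilon .
$$
Here $f,e,e',\varepsilon$ are independent and centered Gaussian, $f$ is standard normal of dimension at most $K$, $e$ has a positive diagonal covariance, and $\mathrm{var}(\varepsilon)=\sigma^2>0$. Call a procedure *honest* if $\mathbb P(\mathrm{FDP}\ge1/2)\le\alpha$ throughout $\mathcal P_K$. Ours is honest for $\delta<1/2$, as is any procedure with false discovery rate at most $\alpha/2$.

**Theorem 3 (Lower bounds).** Let $\widehat S$ be any honest procedure. Let $\mathbb P_0$ be any model with $K_0<K$ latent variables and $\mathrm{cov}(e)=I$.

(a) If $\|\beta\|^2\le\sigma^2/8$, then
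$$
\mathbb P_0(\widehat S\ne\emptyset)\le2\alpha+4\sigma^{-2}\Big(n\sum_j\beta_j^4\Big)^{1/2}.
$$

(b) If $\beta$ has at most $K-K_0$ nonzero entries, then $\mathbb P_0(\widehat S\ne\emptyset)\le\alpha$. Also, whatever $\beta$ is, every test of $\beta_j=0$ with level $\alpha$ on $\mathcal P_K$ has power at most $\alpha$ at $\mathbb P_0$.

(c) If $\|\theta\|^2<1/2$, there is a model in $\mathcal P_1$ with effects $\theta$ and loading vector $-\theta/\sqrt2$ under which $\mathbb P(\widehat S\neq\emptyset)\le\alpha$.

(d) Let $K_0=0$, and let $\beta$ equal $b$ on a uniformly random set $S$ of size $s$ and zero elsewhere. If any procedure achieves $\mathrm{FDP}\le1/2$ and at least $s/2$ true discoveries with probability at least $1/2$, then $b^2/\sigma^2\ge\log\{p/(256s)\}/(2n)$.

Part (d) is the classical bound without confounding and is included for completeness. Parts (a), (b) and (c) account for the term $(ns)^{-1/2}$, the requirement that $s$ exceed $K$, and the term $\omega/s$. Each requirement on $K$ and $b$ in (4) is thus necessary, apart from the factors $\log n$ and $L$.

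Suppose that $s$ satisfies the first inequality in (4), that $m=O(s)$, and that $\omega=O(\sqrt{s/n})$. The smallest effect size that an honest procedure can discover is then of exact order
$$
\sqrt{\frac{\log(ep/s)}{n}}+\frac1{(ns)^{1/4}} .
$$

This has two consequences. When $s=o(n/\log^2p)$, a method that reliably makes discoveries at the usual size $b\asymp\sqrt{(\log p)/n}$ must fail under some one-factor model: by part (a), its FDP is at least $1/2$ with probability at least $1/2-o(1)$. On the other hand, suppose the effects jointly explain a fixed share of the variance, so that $sb^2\asymp1$. Then the condition on $b$ reduces to $n\gtrsim s\log(ep/s)$, and protection against arbitrary confounders costs only a constant factor in sample size.

## 4. Discussions

The two inference problems posed by Zheng, Lv and Lin (2017) have opposite answers once the latent variables are unrestricted. A single coefficient cannot be tested if even one unseen confounder is allowed. False discoveries can nevertheless be controlled in finite samples, and nearly all effects can be found when they are numerous enough.

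Some questions remain. When competing predictors far outnumber the effects, our upper and lower bounds on $b$ differ by a factor of at most order $\sqrt{\log(ep/s)}$, and we do not know whether it can be removed. We have not determined sharp constants or the best dependence on $\delta$. The power analysis assumes independent Gaussian components, and the constant in Theorem 1(b) is not explicit. The results are theoretical, and numerical performance has not been studied.

## References

Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43.

Boyle, E. A., Li, Y. I. and Pritchard, J. K. (2017). An expanded view of complex traits: from polygenic to omnigenic. *Cell* 169.

Cai, T. T. and Ma, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. *Bernoulli* 19.

Candès, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: 'model-X' knockoffs for high dimensional controlled variable selection. *J. R. Statist. Soc. B* 80.

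Ćevid, D., Bühlmann, P. and Meinshausen, N. (2020). Spectral deconfounding via perturbed sparse linear models. *J. Mach. Learn. Res.* 21.

D'Amour, A. (2019). On multi-cause causal inference with unobserved confounding: counterexamples, impossibility, and alternatives. *AISTATS*.

Diakonikolas, I., Kamath, G., Kane, D., Li, J., Moitra, A. and Stewart, A. (2019). Robust estimators in high dimensions without the computational intractability. *SIAM J. Comput.* 48.

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. *J. Am. Statist. Ass.* 96.

Fan, Y., Lv, J., Sharifvaghefi, M. and Uematsu, Y. (2020). IPAD: stable interpretable forecasting with knockoffs inference. *J. Am. Statist. Ass.* 115.

Genovese, C. R. and Wasserman, L. (2006). Exceedance control of the false discovery proportion. *J. Am. Statist. Ass.* 101.

Goeman, J. J. and Solari, A. (2011). Multiple testing for exploratory research. *Statist. Sci.* 26.

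Guo, Z., Ćevid, D. and Bühlmann, P. (2022). Doubly debiased lasso: high-dimensional inference under hidden confounding. *Ann. Statist.* 50.

Kela, A., von Prillwitz, K., Åberg, J., Chaves, R. and Gross, D. (2020). Semidefinite tests for latent causal structures. *IEEE Trans. Inform. Theory* 66.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.

Mathieson, I. and McVean, G. (2012). Differential confounding of rare and common variants in spatially structured populations. *Nat. Genet.* 44.

Miao, W., Hu, W., Ogburn, E. L. and Zhou, X.-H. (2023). Identifying effects of multiple treatments in the presence of unmeasured confounding. *J. Am. Statist. Ass.* 118.

Onatski, A., Moreira, M. J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. *Ann. Statist.* 41.

Ouyang, J., Tan, K. M. and Xu, G. (2023). High-dimensional inference for generalized linear models with hidden confounding. *J. Mach. Learn. Res.* 24.

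Shapiro, A. (1982). Rank-reducibility of a symmetric matrix and sampling theory of minimum trace factor analysis. *Psychometrika* 47.

Sun, Y., Ma, L. and Xia, Y. (2024). A decorrelating and debiasing approach to simultaneous inference for high-dimensional confounded models. *J. Am. Statist. Ass.* 119.

Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. *J. R. Statist. Soc. B* 58.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wang, Y. and Blei, D. M. (2019). The blessings of multiple causes. *J. Am. Statist. Ass.* 114.

Wang, Y. and Shah, R. (2025). Latent confounding in high-dimensional nonlinear models. arXiv:2508.06274.

Yengo, L. et al. (2018). Imprint of assortative mating on the human genome. *Nat. Hum. Behav.* 2.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Statist. Soc. B* 76.

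Zheng, J., D'Amour, A. and Franks, A. (2021). Copula-based sensitivity analysis for multi-treatment causal inference with unobserved confounding. arXiv preprint.

Zheng, Z., Lv, J. and Lin, W. (2017). Nonsparse learning with latent variables. arXiv preprint.

Zhu, Y. (2019). How well can we learn large factor models without assuming strong factors? arXiv:1910.10382.

---

# Supplementary Material

Section A states three lemmas and proves the main results. Section B proves the lemmas.

We use the inequalities of Hoeffding, Bernstein and Hanson–Wright (Vershynin, 2018, Theorems 2.6.3, 2.8.1 and 6.2.1). We also use the standard net argument: the unit sphere of $\mathbb R^k$ has a subset of at most $9^k$ points on which the absolute value of any linear or quadratic form reaches half its maximum. Finally, an $n_0\times k$ standard Gaussian matrix $G$ satisfies, with probability at least $1-2e^{-x}$,
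$$
\|n_0^{-1}G^TG-I\|\le C_0\Big(\sqrt{\tfrac{k+x}{n_0}}+\tfrac{k+x}{n_0}\Big),\qquad\|G\|^2\le C_0(n_0+k+x) \tag{A.1}
$$
(Vershynin, 2018, Theorem 4.6.1). The absolute constant $C_0$ may change from line to line.

## A. Proofs of main results

### A.1. Lemmas

**Lemma 1.** Let $A+\Phi$ be a $k\times k$ symmetric matrix with unit diagonal and largest eigenvalue $\lambda$. Suppose that $\mathrm{rank}(A)\le K'$, that $A\succeq hh^T$ for a vector $h$, and that $\Phi\succeq\psi\,\mathrm{diag}(\Phi)$ for some $\psi\in[0,1]$. If $h_j^2\ge t>0$ for all $j$, then
$$
k\le K'+(\lambda-\psi)/t .
$$

**Lemma 2.** Let $Y=c+\sum_{i=1}^{n_0}\|\mu_i+\xi_i\|^2$, where $c\ge0$, $n_0\ge\nu$, the $\mu_i$ are fixed, and the $\xi_i$ are i.i.d. centered Gaussian vectors. If $\phi(x)<\infty$, each of the inequalities
$$
Y\ge\phi(x)^{-1/2}\,\mathbb EY,\qquad Y\le\phi(x)^{1/2}\,\mathbb EY
$$
fails with probability at most $e^{-x}$.

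**Lemma 3.** In the setting of Proposition 2, with probability at least $1-4e^{-n}$,
$$
\|(I-P)F\Gamma^T\|^2\le C_0(n+\sqrt{nq}).
$$

### A.2. Proof of Theorem 1

Let $u=\tilde y/\|\tilde y\|$, $Q=I-P-uu^T$ and $g=X_H^Tu$. Then $Q$ is a projection of rank $\nu$, $r_j=g_j/\|\tilde x_j\|$ for $j\in H$, and
$$
\tilde X_H^T\tilde X_H=gg^T+X_H^TQX_H .
$$

**Proof of part (a).** We may assume that $\phi_0<\infty$.

**Step 1: Conditioning.** Given $(M_H,W,y)$, the matrices $u^TE_H$ and $QE_H$ are independent. We condition on $(M_H,W,y,g)$ from now on. In an orthonormal basis of the range of $Q$, the matrix $QX_H$ has $\nu$ independent Gaussian rows with fixed means and covariance $\Psi$. The conditional mean of $\tilde X_H^T\tilde X_H$ is
$$
G=gg^T+M_H^TQM_H+\nu\Psi .
$$
Put $r_j^*=g_j/G_{jj}^{1/2}$. For nonempty $N\subset H$, let $\lambda_N^*$ be the largest eigenvalue of $G_N$ after rescaling to unit diagonal. The first two terms of $G$ form a matrix of rank at most $K+1$ that dominates $gg^T$. Lemma 1 therefore gives, whenever the denominator is positive,
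$$
|N|\le K+1+\frac{\lambda_N^*-\psi_N}{\min_{j\in N}r_j^{*2}} . \tag{A.2}
$$

**Step 2: Comparison with observed quantities.** By Lemma 2 and a union bound, with probability at least $1-\alpha/2$,
$$
\phi_0^{-1/2}r_j^{*2}\le r_j^2\le\phi_0^{1/2}r_j^{*2}\qquad\text{for all }j\in H. \tag{A.3}
$$
Order $H$ by decreasing $|r_j^*|$, breaking ties by index. This order is fixed under our conditioning. For nonempty $N\subset H$, let $i=i(N)$ be the position of its last element, and put
$$
z_N^*=\log\Big\{\frac{4i^2(i+1)}{\alpha}\binom{i}{|N|}\Big\}.
$$
There is a fixed vector $v$ with $\lambda_N^*=v^TG_Nv/\sum_jv_j^2G_{jj}$, and for this vector
$$
\lambda_N\ge\|\tilde X_Nv\|^2\Big/\sum_{j\in N}v_j^2\|\tilde x_j\|^2 .
$$
Lemma 2 applies to both the numerator and the denominator. Hence, with probability at least $1-2e^{-z_N^*}$,
$$
\lambda_N^*\le\phi(z_N^*)\lambda_N. \tag{A.4}
$$
For each $i$ there are $i$ possible values of $|N|$, each shared by at most $\binom i{|N|}$ sets. The failure probabilities therefore sum to at most $\sum_i\alpha/\{2i(i+1)\}\le\alpha/2$.

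**Step 3: An arbitrary set.** Assume (A.3), and assume (A.4) for all $N$. Take $T$ with $B(T)<\infty$ and $N=T\cap H$ nonempty. Let $I$ consist of the first $i(N)$ elements of $H$. By (A.3), every $l\in I$ satisfies
$$
r_l^2\ge\phi_0^{-1/2}\min_{j\in N}r_j^{*2}\ge t_T .
$$
Thus $I$ and $T$ both lie among the $m_T$ indices with $r_l^2\ge t_T$. Since $I\cap T=N$, we have $|N|\le|T|$ and $i(N)-|N|\le m_T-|T|$. It follows that $\binom{i(N)}{|N|}\le\binom{m_T}{|T|}$ and $z_N^*\le z_T$.

Also $\lambda_N\le\lambda_T$ and $\min_{j\in N}r_j^{*2}\ge t_T$. Substituting in (A.2) and (A.4) gives
$$
|N|\le K+1+\{\phi(z_T)\lambda_T-\psi_N\}/t_T ,
$$
which is the stated bound. If $\Psi$ is diagonal, then $\psi_N=1$, so a nonempty output satisfies $|\widehat S\cap H|\le B(\widehat S)\le\delta|\widehat S|$.

**Proof of part (b).** Now condition only on $(M_H,W,y)$. The mean of $X_H^TQX_H$ is $G^0=M_H^TQM_H+D$, where $D$ is diagonal and
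$$
D_{jj}=\sum_iQ_{ii}\mathrm{var}(e_{ij})\ge n\sigma_j^2-(d+1)\kappa\sigma_j^2\ge n\sigma_j^2/2 .
$$
Fix $v$ with $v^TG^0v=1$. Then $\|QM_Hv\|\le1$. The entries of $E_Hv$ are independent and centered, with squared sub-Gaussian norm at most $C_0\kappa/n$. We have
$$
\|QX_Hv\|^2-1=2(QM_Hv)^TE_Hv+\big(\|QE_Hv\|^2-\mathbb E\|QE_Hv\|^2\big).
$$
For $x\le n$, the Hoeffding and Hanson–Wright inequalities bound this in absolute value by $C_0\kappa\sqrt{x/n}$, with probability at least $1-4e^{-x}$.

For each $N\subset H$, apply this on a net of the unit sphere of the norm defined by $G_N^0$. Take $x$ to be a large multiple of $|N|\log(ep/|N|)+\log(1/\alpha)$, and take a union bound. If the constant in $\phi_N$ is large enough, then with probability at least $1-\alpha$,
$$
\phi_N^{-1/2}G_N\preceq\tilde X_N^T\tilde X_N\preceq\phi_N^{1/2}G_N
$$
for all $N$ with $\phi_N<\infty$, where now $G=gg^T+G^0$. This implies $\lambda_N^*\le\phi_N\lambda_N$ and $r_j^{*2}\ge r_j^2/\phi_N$ for $j\in N$. Inequality (A.2) holds for this $G$ with $\psi_N=1$. Take $N=T\cap H$ and use $\phi_N\le\phi_T$ and $\lambda_N\le\lambda_T$. ∎

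### A.3. Proof of Proposition 1

Rescale so that $\sigma_j=1$. Put $f_0=(E\beta+\varepsilon)/(\sigma^2+\|\beta\|^2)^{1/2}$ and $E^\circ=E-f_0c^T$. The rows of $E^\circ$ are i.i.d. $N(0,I-cc^T)$. They are independent of $(f_0,F,W)$, and $y$ is a function of $(f_0,F)$.

Since $X=(M+f_0c^T)+E^\circ$, every fixed set $H$ satisfies Condition 1 with $K+1$ in place of $K$ and $\Psi=(I-cc^T)_H$. Take $H=\{j:|c_j|\le\tau\}$. The diagonal entries of $\Psi$ are at most one, so $\psi_N\ge1-|N|\tau^2$ for $N\subset H$. For $N=T\cap H$, Theorem 1(a) gives
$$
|N|\le B(T)+1+|N|\tau^2/t_T .
$$
Rearranging completes the proof. ∎

### A.4. Proof of Theorem 2

Put $\eta=\epsilon/8$ and $\ell=\log(ep/s)$, so that $1\le L\le\ell$. The symbol $\lesssim$ hides constants that depend only on $(\epsilon,\kappa)$. The constant $C$ in (4) is chosen large compared with all of them.

Bessel's inequality gives $sb^2\le\|\theta\|^2\le1$. Hence (4) implies that $s\ell$, $K$, $\log p$ and $\log(1/\alpha)$ are at most $n/C$, and that $\omega\le1/C$. In particular, $\phi_0\le1.1$.

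We work on the event of Condition 4. Let $S^+$ be the set counted there, which is determined by $(M,W)$. The further events used in Steps 1 and 2 fail with total probability $\lesssim e^{-s/2}$, which is less than $\eta$.

**Step 1: A good starting set.** By Bernstein's inequality, $\|y\|^2\le4n$. By Lemma 2, applied given $(M,W)$, and a union bound,
$$
\|\tilde x_j\|^2\ge0.9n\ \text{ for all }j,\qquad\|\tilde x_j\|^2\le1.2n\ \text{ for }j\in S. \tag{A.5}
$$
Write $n^{-1}\tilde X^T\tilde y=\theta+\Delta+\xi$, where
$$
\Delta=n^{-1}\tilde M^Ty,\qquad \xi=(n^{-1}E^Ty-\theta)-n^{-1}E^TPy .
$$
Then $|\Delta_j|\le2n^{-1/2}\|\tilde M_j\|$ and $\|\Delta_S\|^2\le4\omega$.

Let $k_0=\lceil\eta s/\ell\rceil$, and note that $k_0\log(ep/k_0)+s\lesssim k_0\ell\le n/C$. Bound the first part of $\xi$ by Bernstein's inequality and a net. Bound the second by $\|E_J^TPy\|\le2\sqrt n\|PE_J\|$ and (A.1). After a union bound over the sets $J$ of size $k_0$, we obtain $\|\xi_J\|^2\lesssim k_0\ell/n$ for all of them. By (4), the set $N_0=\{j:|\xi_j|\ge b/16\}$ therefore has fewer than $k_0$ elements, so $|N_0|<\eta s/\ell$.

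Put $\bar r_j=|r_j|\,\|\tilde y\|/\sqrt n$ and $T_0=\{j:\bar r_j\ge b/2\}$. By (A.5), $T_0$ contains every $j\in S\setminus N_0$ with $|\Delta_j|\le b/4$. Therefore
$$
|S\setminus T_0|\le\eta s+64\omega/b^2\le2\eta s. \tag{A.6}
$$
The set $T_0$ is one of the starting sets of the procedure.

If $j\notin S^+\cup N_0$, then $\bar r_j\le b/(4\sqrt{0.9})<b/(2\sqrt{\phi_0})$. So every nonempty $T\subset T_0$ satisfies
$$
T\subset S^+\cup N_0,\qquad |T|\le m_T\le2m,\qquad \min_{j\in T}r_j^2\ge b^2/16,\qquad t_T\ge b^2/18. \tag{A.7}
$$

**Step 2: The correlation matrices.** Let $\Pi$ be the projection onto the column space of $\tilde M$. Let $Q_0=I-P-\Pi$, a projection of rank at least $n/2$. Let $Z$ have columns $\tilde x_j/\|\tilde x_j\|$, and put $U=\Pi Z$ and $a_j=\|U_j\|^2\le1$. Then
$$
R-I=U^TU-\mathrm{diag}(a)+\Xi, \tag{A.8}
$$
where $\Xi$ is the off-diagonal part of $Z^TQ_0Z$. Note that $Q_0Z_j=Q_0e_j/\|\tilde x_j\|$.

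For $k\ge s/2$ define
$$
u_k=\sqrt{kL/n},\qquad\rho_k=\eta kb^2/80 .
$$
By (4), $u_k+u_k^2\le3kb^2/C$.

Consider the sets of size $k$ with fewer than $\eta s/\ell$ elements outside $S^+$. The logarithm of their number is $\lesssim kL+s\lesssim kL$. Apply (A.1) to each of them, given $(M,W)$, with $x$ a large multiple of $kL$. Removing the diagonal of a matrix at most doubles its norm. So by (A.5) and (A.7), for all $T\subset T_0$ with $|T|=k\ge s/2$,
$$
\|\Xi_T\|\lesssim u_k+u_k^2,\qquad\|Q_0Z_T\|\lesssim1+u_k .
$$
Likewise, $\|Q_0Z_S\|\lesssim1$ and $\|\Pi E_S\|^2\lesssim s$. Writing $A=S\cap T$, and $\Xi_{A,T}$ for the block with rows $A$ and columns $T$, we conclude that
$$
\|\Xi_T\|\le\rho_k,\qquad\|\Xi_{A,T}\|\lesssim u_k,\qquad\|U_S\|^2\lesssim\omega+\frac sn\le\frac{2sb^2}{CL}. \tag{A.9}
$$
For the middle bound, use $\|\Xi_T\|$ when $u_k\le1$, and use $\|Q_0Z_A\|\|Q_0Z_T\|+1$ when $u_k>1$.

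**Step 3: Weakly correlated sets are certified.** Suppose that $T\subset T_0$, $|T|=k\ge s/2$ and $\|R_T-I\|\le\rho_k$. Since
$$
kb^2/16\le\sum_{j\in T}r_j^2\le\lambda_T\le1+\rho_k ,
$$
we have $kb^2\le20$. Hence $\rho_k\le1$ and $u_k\le60/C$.

By (A.7), $z_T\lesssim kL$, so $\phi(z_T)-1\lesssim u_k$. It follows that $\phi(z_T)\lambda_T-1\le2\rho_k$, and
$$
B(T)\le K+1+36\rho_k/b^2\le\eta k. \tag{A.10}
$$

**Step 4: Few elements of $S$ are deleted.** Fix the data and follow the deletions that start from $T_0$. Write $k=|T|$ and $\rho=\|R_T-I\|$ for the current set. Stop the first time that $k<s/2$ or $\rho\le\rho_k$.

Before stopping, (A.8) and (A.9) give
$$
\|U_T^TU_T-\mathrm{diag}(a_T)\|\le2\rho .
$$
As $U$ has rank at most $K$, Weyl's inequality shows that at most $K$ elements of $T$ have $a_j>2\rho$.

The value of $\rho$ never increases under deletion. Say that the process is in phase $h\in\mathbb Z$ while $2^{-h-1}<\rho\le2^{-h}$. During this phase, call $j$ *heavy* if $a_j>2^{1-h}$. Each phase begins with at most $K$ heavy elements, and there are none if $h\le1$. Since $\rho>\rho_k\ge n^{-1/2}$, at most $\log n$ phases have heavy elements. Thus at most $K\log n$ deletions remove an element that is heavy at the time.

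Let $J$ be the current heavy set and let $J'=T\setminus J$. Then $\|U_{J'}\|^2\le2\rho+2^{1-h}\le6\rho$. Take the rows in $A=S\cap T$ of the equation $(R_T-I)v=\pm\rho v$, and split the columns into $J$ and $J'$. By (A.8),
$$
\rho\|v_A\|\le\rho\|v_J\|+\sqrt{6\rho}\,\|U_S\|+\|U_S\|^2+\|\Xi_{A,T}\| .
$$
By (A.9), $\|U_S\|^2\le\rho_k<\rho$. By (4), $nb^4\ge C^2L^2/s$. Hence
$$
\|v_A\|^2-2\|v_J\|^2\lesssim\frac{\|U_S\|^2}{\rho_k}+\frac{u_k^2}{\rho_k^2}\lesssim\frac{s}{CLk}.
$$

Now $\|v_A\|^2$ is the conditional probability of deleting an element of $S$, and $\|v_J\|^2$ is that of deleting a heavy element. Each value $k\in[s/2,2m]$ occurs at most once, and $\sum_k1/k\lesssim L$ over this range. So the expected number of elements of $S$ deleted before stopping is
$$
\lesssim K\log n+s/C\le 2s/C .
$$
For large $C$ this expectation is at most $\eta^2s$.

**Step 5: Conclusion.** By Markov's inequality, with probability at least $1-\eta$, at most $\eta s$ elements of $S$ are deleted. By (A.6), the process then stops at a set with $|T|\ge(1-3\eta)s\ge s/2$. It has therefore stopped because $\rho\le\rho_k$.

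By (A.10), this set is eligible in the last step of the procedure, and $|T|-B(T)\ge(1-4\eta)s$. The output $\widehat S$ does at least as well. Under Condition 3 the matrix $\Psi$ is diagonal. So on the event of Theorem 1(a), $\mathrm{FDP}\le\delta$ and
$$
|\widehat S\setminus H|\ge|\widehat S|-B(\widehat S)\ge(1-\epsilon)s .
$$
The total failure probability is at most $\alpha+\alpha'+2\eta$. ∎

### A.5. Proof of Proposition 2

For (a), we have $\tilde M_S\tilde M_S^T\preceq\mu\tilde F\Gamma^T\Gamma\tilde F^T$, and Lemma 3 applies.

For (b), let $l_j^T$ be the row of $\Lambda$ indexed by $j\in S$, and put
$$
h_j=l_j^T(\Gamma^T\Gamma+l_jl_j^T)^+l_j .
$$
This is the leverage of one row among $q+1$ exchangeable rows whose leverages sum to at most $K$. Hence $\mathbb Eh_j\le K/q$. By Markov's inequality, with probability at least $1-\epsilon$, all but $\epsilon s$ elements of $S$ have $h_j\le K/(\epsilon^2q)\le1/2$.

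For these elements, $l_jl_j^T\preceq h_j(\Gamma^T\Gamma+l_jl_j^T)$ gives $l_jl_j^T\preceq2h_j\Gamma^T\Gamma$. Summing over them proves (b). ∎

### A.6. Proof of Theorem 3

**Proof of part (a).** Put $\tau^2=\sigma^2+\|\beta\|^2$ and $c=\beta/\tau$, so that $\|c\|^2\le1/9$. Under $\mathbb P_0$,
$$
x=\Lambda f+e,\qquad y=(\Lambda^T\beta+\gamma)^Tf+\tau t, \tag{A.11}
$$
where $(e,t)$ is independent of $(f,e')$, $t\sim N(0,1)$, and $e\mid t\sim N(ct,V)$ with $V=I-cc^T$.

For $\zeta\in\{-1,1\}^p$, let $l_j=\sqrt2c_j\zeta_j$ and $\vartheta_j=c_j(1-\zeta_j)$. Define $\mathbb P_\zeta$ by keeping (A.11) and $w$, and taking
$$
e=lf_0+e^\circ,\qquad t=f_0/\sqrt2+\vartheta^Te^\circ+(1/2-\|\vartheta\|^2)^{1/2}\varepsilon^\circ. \tag{A.12}
$$
Here $f_0$, $e^\circ$ and $\varepsilon^\circ$ are new independent standard normal variables. The definition makes sense because $\|\vartheta\|^2\le4/9$.

The model $\mathbb P_\zeta$ lies in $\mathcal P_K$, with latent variables $(f,f_0)$ and coefficient vector $\tau\vartheta$. Under it, $t\sim N(0,1)$ and $\mathrm{cov}(e,t)=c$, so
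$$
e\mid t\sim N(ct,\,V+ll^T).
$$
The data thus have the same law under $\mathbb P_\zeta$ and $\mathbb P_{-\zeta}$, while every predictor is null in at least one of the two models. A nonempty set has $\mathrm{FDP}\ge1/2$ in at least one of them. Honesty gives
$$
\mathbb P_\zeta(\widehat S\ne\emptyset)\le2\alpha .
$$

Let $\bar{\mathbb P}$ be the average of $\mathbb P_\zeta$ over uniform $\zeta$. It suffices to compare the laws of the $n$ pairs $(e,t)$. For $\|a\|,\|a'\|\le1/2$, the likelihood ratios of $N(0,I+aa^T)$ and $N(0,I+a'a'^T)$ with respect to $N(0,I)$ have expected product $\{1-(a^Ta')^2\}^{-1/2}$, by direct integration. Hence
$$
1+\chi^2(\bar{\mathbb P},\mathbb P_0)\le\mathbb E(1-O^2)^{-n/2},
$$
where, for an independent copy $\zeta'$ of $\zeta$,
$$
O=l^TV^{-1}l'=2\sum_jc_j^2\zeta_j\Big(\zeta_j'+\frac{\sum_ic_i^2\zeta_i'}{1-\|c\|^2}\Big).
$$
The bracket is at most $9/8$ in absolute value. So $|O|\le1/4$, and given $\zeta'$ the variable $O$ is sub-Gaussian with variance proxy $(81/16)\sum_jc_j^4$.

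Put $\Upsilon=n\sum_jc_j^4$. Since $(1-O^2)^{-n/2}\le e^{8nO^2/15}$, we obtain, for $\Upsilon\le1/12$,
$$
1+\chi^2\le(1-6\Upsilon)^{-1/2}\le1+6\Upsilon .
$$
The total variation distance is therefore at most $4\sqrt\Upsilon$. This bound is trivial when $\Upsilon>1/12$. Part (a) follows because $\tau\ge\sigma$.

**Proof of part (b).** Let $|J|\le K-K_0$. For $j\in J$, write $e_j=\sqrt{1-a}\,f_j^\circ+\sqrt a\,e_j^\circ$ with independent standard normal terms, and regard each $f_j^\circ$ as a new latent variable. In the response, replace $\beta_je_j$ by $\beta_jf_j^\circ/\sqrt{1-a}$. Reduce the error variance to
$$
\sigma^2-a\|\beta_J\|^2/(1-a),
$$
which is positive for small $a>0$.

All covariances of the observed variables are unchanged. The new model lies in $\mathcal P_K$, and its coefficients vanish on $J$. Taking $J$ to be the support of $\beta$ gives the first claim, and taking $J=\{j\}$ gives the second.

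**Proof of part (c).** Use (A.12) with $c=\theta/2$, $x=e$, $y=t$, and $w$ independent of both. For $\zeta=(-1,\dots,-1)$, the effects are $\theta$ and the loading vector is $-\theta/\sqrt2$. The data have the same law as for $-\zeta$, under which every predictor is null.

**Proof of part (d).** Let $\mathcal A$ be the event of success. On $\mathcal A$ we have $|\widehat S|\le2s$. Let $\mathbb Q$ be the law under which $y\sim N(0,\sigma^2I)$ is independent of $(X,W,S)$. Under $\mathbb Q$, the set $S$ is independent of $\widehat S$, so $\mathbb Q(\mathcal A)\le4^s(s/p)^{s/2}$. We may assume that $p>256s$. The data processing inequality gives
$$
\frac{nsb^2}{2\sigma^2}=\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)\ge\frac12\log\frac1{\mathbb Q(\mathcal A)}-\log2\ge\frac s4\log\frac p{256s}.
$$
This completes the proof. ∎

## B. Additional technical details

### B.1. Proof of Lemma 1

Let $a_j=A_{jj}\ge0$, and fix $\rho>\lambda-\psi\ge0$. Since $\Phi_{jj}=1-a_j$,
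$$
A\preceq\lambda I-\psi\,\mathrm{diag}(1-a_j)\preceq D:=\mathrm{diag}(a_j+\rho).
$$
The matrix $D^{-1/2}AD^{-1/2}$ has rank at most $K'$ and eigenvalues in $[0,1]$. Taking its trace gives
$$
\sum_j\frac{a_j}{a_j+\rho}\le K' .
$$
Also $hh^T\preceq D$, so $\sum_jh_j^2/(a_j+\rho)\le1$. Therefore
$$
\sum_j\frac{\rho}{a_j+\rho}\le\frac\rho t .
$$
Adding the last two displays gives $k\le K'+\rho/t$. Let $\rho$ decrease to $\lambda-\psi$. ∎

### B.2. Proof of Lemma 2

We follow the argument of Laurent and Massart (2000). Normalize so that $\mathbb EY=1$, and let $\tau$ be the trace of the covariance of $\xi_i$. Then $n_0\tau+\sum_i\|\mu_i\|^2\le1$.

After a rotation, $Y-c$ is a sum of independent terms $(\mu+\sqrt w\,Z)^2$, with $Z$ standard normal and $w\le\tau\le1/\nu$. For $t<\nu/2$, the centered log moment generating function of one term is
$$
-\tfrac12\log(1-2tw)-tw+\frac{2t^2w\mu^2}{1-2tw}\le\frac{t^2(w^2+2w\mu^2)}{1-2t_+/\nu}.
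$$
The sum of $w^2+2w\mu^2$ over all terms is at most $n_0\tau^2+2\tau\sum_i\|\mu_i\|^2\le1/\nu$.

Put $a=\sqrt{x/\nu}<1/2$. By Chernoff's bound, each of the events $Y<1-2a$ and $Y>1+2a+2a^2$ has probability at most $e^{-x}$. Finally, $1+2a+2a^2\le(1-2a)^{-1}=\phi(x)^{1/2}$. ∎

### B.3. Proof of Lemma 3

Let $\Pi_\Gamma$ be the projection in $\mathbb R^q$ onto the column space of $\Gamma$. The matrix $A=W\Pi_\Gamma=F\Gamma^T+E'\Pi_\Gamma$ has rank at most $K$, and
$$
WW^T=AA^T+E'(I-\Pi_\Gamma)E'^T=AA^T+\tau I+\Delta ,
$$
where $\tau I$ is the mean of $E'(I-\Pi_\Gamma)E'^T$.

For a fixed unit vector $z$, the variable $z^T\Delta z$ is a centered Gaussian quadratic form with at most $q$ weights, all in $[0,1]$. Bernstein's inequality and a net give $\|\Delta\|\le C_0(n+\sqrt{nq})$ with probability at least $1-2e^{-n}$. By (A.1), $\|E'\Pi_\Gamma\|^2\le C_0n$ with the same probability.

By Weyl's inequality, the $(K+1)$th eigenvalue of $WW^T$ is at most $\tau+\|\Delta\|$. So every unit vector $z$ with $Pz=0$ satisfies $\|A^Tz\|^2\le2\|\Delta\|$. Therefore
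$$
\|(I-P)F\Gamma^T\|\le\sqrt{2\|\Delta\|}+\|E'\Pi_\Gamma\|,
$$
which proves the lemma. ∎
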